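\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Equivariant capacities in positive characteristic]{Equivariant capacities in positive characteristic: stabilization and a sharp systolic bound}
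\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $S^1$-equivariant capacities over $\F_p$ of a $2n$-dimensional Liouville domain are constant from the index $n(p-1)+1$ on, and are then equal to $p$ times the symplectic homology capacity. The index is optimal. This answers questions of \c Cineli, Ginzburg and G\"urel. It follows that the finiteness of one equivariant capacity forces symplectic homology over $\F_p$ to vanish. It also follows that, among all Liouville domains with a given systole, the ball minimizes the $k$th integral capacity whenever $\lceil k/n\rceil$ is prime, and asymptotically as $k\to\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Equivariant symplectic homology assigns to a Liouville domain $W^{2n}$ a non-decreasing sequence of capacities $c_k(W)\in(0,\infty]$. These invariants, introduced by Gutt and Hutchings in \cite{GH}, are the Floer theoretic counterparts of the Ekeland--Hofer capacities, \cite{EH}. They are usually defined over $\Q$, and for a star-shaped domain they then grow linearly in $k$. For the ball $B$ of capacity one, $c_k(B;\Q)=\lceil k/n\rceil$.

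The definition makes sense over any commutative ring, and in positive characteristic the picture changes. \c Cineli, Ginzburg and G\"urel proved in \cite[Thm.\ A]{CGG:SH} that the sequence $c_k(W;\F_p)$ is \emph{bounded} for every Liouville domain in $\R^{2n}$. Consequently, it is eventually constant when the action spectrum is discrete. For an irrational ellipsoid it agrees with the rational sequence until it reaches the action of the first $p$-iterated orbit, and there it stops. In \cite[Sect.\ 1.2.1]{CGG:SH} they asked how much of this behavior is general. In particular:
\begin{itemize}
\item[(Q1)] Does the sequence stabilize without any assumptions on the Reeb flow?
\item[(Q2)] Is its supremum the action of a $p$-iterated orbit? Is it the smallest such action?
\item[(Q3)] Does the sequence first drop below the rational one right after the first $p$-iterated orbit?
\item[(Q4)] Is boundedness a general feature of these invariants, rather than one specific to domains in $\R^{2n}$?
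\end{itemize}
The purpose of this paper is to answer these four questions. The sequence always stabilizes, and it does so no later than the sequence for the ball.

\subsection{Main results}
Throughout the paper, $W$ is a connected Liouville domain of dimension $2n$ with $c_1(TW)=0$, and $p$ is a prime. Denote by $\sys(W)$ the least period of a closed Reeb orbit on $\partial W$. Let $c(W;R)$ be the symplectic homology capacity over a ring $R$, i.e., the action at which the unit dies in filtered symplectic cohomology. Precise definitions are given in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
We have $c_k(W;\F_p)\leq p\, c(W;\F_p)$ for all $k$, and
\[
c_k(W;\F_p)=p\, c(W;\F_p)\quad\text{for all }k>n(p-1).
\]
The index is optimal: for the ball, the equality fails when $k=n(p-1)$.
\end{Theorem}

No conditions are imposed on the Reeb flow, and both sides are allowed to be infinite. This settles (Q1). When $c(W;\F_p)$ is finite, it is the period of a closed Reeb orbit. Thus the supremum in (Q2) is the action of the $p$th iterate of that orbit. It is the smallest action of a $p$-iterated orbit exactly when $c(W;\F_p)=\sys(W)$, as is the case for convex domains; see \cite{AK,Ir}, where $p=2$. In general, the second half of (Q2) and also (Q3) have negative answers, already for star-shaped domains in $\R^4$; see Example \ref{ex:short}.

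Turning to (Q4), we find that the capacities are bounded whenever they are finite.

\begin{Corollary}\label{cor:vanishing}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\SH^*(W;\F_p)=0$;
\item[(b)] the sequence $c_k(W;\F_p)$ is bounded;
\item[(c)] $c_{n(p-1)+1}(W;\F_p)<\infty$.
\end{itemize}
\end{Corollary}

It would not be enough here to require that the first capacity is finite. For instance, $T^*S^3$ admits a dilation, \cite{SS}, and hence has finite first capacity, although its symplectic cohomology is non-zero.

Since the index in Theorem \ref{thm:main} does not depend on $W$, the theorem can also be read as a lower bound on an individual capacity. Letting $p$ vary, we obtain a sharp comparison with the ball.

\begin{Corollary}\label{cor:systolic}
For every $k$ and every prime $p\leq \lceil k/n\rceil$,
\begin{equation}\label{eq:systolic}
c_k(W;\Z)\geq c_k(W;\F_p)\geq p\,\sys(W).
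\end{equation}
In particular, when $\lceil k/n\rceil$ is prime, the ball minimizes $c_k(W;\Z)$ among all $W$ of dimension $2n$ with a given systole. Furthermore,
\begin{equation}\label{eq:asymptotic}
\liminf_{k\to\infty}\frac{c_k(W;\Z)}{k}\geq \frac{c(W;\Q)}{n}\geq\frac{\sys(W)}{n},
\end{equation}
and both inequalities are equalities for the ball.
\end{Corollary}

These bounds do not follow from the monotonicity of capacities. Indeed, by \cite{HO}, even a convex domain need not contain a symplectic ball of capacity close to $\sys(W)$.

In the remainder of this section we comment on earlier work and on the scope of the results. The closest predecessor of Theorem \ref{thm:main} is the boundedness theorem from \cite{CGG:SH} quoted above. Torsion in the capacities of convex domains is studied by Deutsch in \cite{De} by means of Clarke duality. Our argument uses neither convexity nor an embedding into $\R^{2n}$.

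The main tool is the equivariant pair-of-pants product, constructed by Seidel, \cite{Se}, for $p=2$ and by Shelukhin and Zhao, \cite{SZ}, for all $p$. We apply it twice. Applied to the unit at positive slopes, it gives the upper bound. Applied to the point class at negative slopes, it gives the lower bound, and the number $n(p-1)$ enters as the power of the equivariant parameter in the total Steenrod power of a point. The idea of using that power to reverse an inequality between spectral invariants comes from the work on pseudo-rotations of closed manifolds in \cite{Sh,CGG:St}.

Our results concern the coefficients $\F_p$ and $\Z$. We do not prove the analogue of Corollary \ref{cor:systolic} for the rational capacities, even for convex domains; see Remark \ref{rmk:rational}. We also leave aside two further problems raised in \cite{CGG:SH}: explicit calculations for toric domains and, except for Example \ref{ex:primes}, monotonicity in $p$.

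\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Let $\widehat W$ be the completion of $W$ and let $r$ be the radial coordinate on its cylindrical end. The set $\CS$ of periods of closed Reeb orbits on $\partial W$ is closed and has zero measure. We set $\sys(W)=\inf\CS>0$. A real number $t$ is called \emph{admissible} if $t\neq 0$ and $|t|\notin\CS$. Note that $t$ is admissible whenever $pt$ is.

A Hamiltonian $H\colon S^1\times\widehat W\to\R$ has \emph{slope} $t$ if $H=tr+\mathrm{const}$ outside a compact set. Let $H$ be non-degenerate and have admissible slope $t$ of either sign. The contractible 1-periodic orbits of $H$ generate the Floer complex $\CF^*(H;R)$, which is free of finite rank over $R$. Its cohomology depends only on $t$ and is denoted by $\HF^*(t;R)$. We normalize the degree and the action so that a critical point $x$ of a $C^2$-small autonomous Hamiltonian $H$ has degree equal to its Morse index and action $H(x)$. The differential raises both.

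For $s<t$ we have the continuation map
\[
\kappa\colon\HF^*(s;R)\to\HF^*(t;R).
\]
It is an isomorphism when all points of $[s,t]$ are admissible. The direct limit as $t\to\infty$ is the contractible part of the symplectic cohomology $\SH^*(W;R)$. For small $\eps>0$,
\[
\HF^*(\eps;R)=\Ho^*(W;R)\quad\text{and}\quad\HF^*(-\eps;R)=\Ho^*(W,\partial W;R).
\]
We refer the reader to \cite{Vi,Ri,CO} for these facts.

For $t>0$, let $\unit_t\in\HF^0(t;R)$ be the image of $1\in\Ho^0(W;R)$. Let $\varpi\in\Ho^{2n}(W,\partial W;R)$ be the class of a point. The \emph{symplectic homology capacity} is
\[
c(W;R)=\inf\{t>0\mid \unit_t=0\},
\]
where the infimum is taken over admissible $t$ and $\inf\emptyset=\infty$. Since $\SH^*(W;R)$ is a unital ring, $c(W;R)$ is finite if and only if $\SH^*(W;R)=0$. Since $\HF^*(t;R)$ is locally constant in $t$, a finite value of $c(W;R)$ lies in $\CS$. In particular,
\begin{equation}\label{eq:c-sys}
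c(W;R)\geq\sys(W).
\end{equation}

\subsection{Equivariant Floer cohomology and capacities}

\subsubsection{Equivariant Floer cohomology}
Rotation of loops equips the Floer complex with an action of $S^1$ up to coherent homotopy. For a subgroup $G$ equal to $\{1\}$, $\Z_p$ or $S^1$, we denote by $\HF^*_G(t)$ the cohomology of the homotopy fixed points of $G$. Concretely, this is the Floer cohomology of a $G$-invariant family of Floer data parametrized by $S^\infty$, and it is independent of the family. See \cite{BO,Zh} for $G=S^1$ and \cite{Se,SZ} for $G=\Z_p$.

The group $\HF^*_G(t)$ is a module over $\Lambda_G=\Ho^*(BG)$. For $G=S^1$, we have $\Lambda_G=R[u]$ with $|u|=2$, and the underlying complex is
\[
\CF^*_{S^1}(H)=\big(\CF^*(H;R)[u],\ d_0+ud_1+u^2d_2+\ldots\big),
\]
where $d_0$ is the Floer differential. The sum is finite for degree reasons.

For $G=\Z_p$ we always take $R=\F_p$. Then $\Lambda_G$ is one-dimensional in every non-negative degree. We keep the notation $u$ for the restriction of $u$ to $B\Z_p$. All powers of $u$ are non-zero in $\Lambda_{\Z_p}$.

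We need the following standard properties.
\begin{itemize}
\item[(E1)] \emph{Continuation.} The maps $\kappa$ lift to $\Lambda_G$-linear maps, compatible with composition. For small $\eps>0$,
\[
\HF^*_G(\eps)=\Ho^*(W)\otimes\Lambda_G\quad\text{and}\quad\HF^*_G(-\eps)=\Ho^*(W,\partial W)\otimes\Lambda_G.
\]
For $t>0$, we denote the image of $1\otimes 1$ in $\HF^0_G(t)$ by $\unit^G_t$.

\item[(E2)] \emph{Restriction.} There is an $\F_p[u]$-linear map
\[
\rho\colon\HF^*_{S^1}(t;\F_p)\to\HF^*_{\Z_p}(t).
\]
It commutes with $\kappa$ and sends $\unit_t^{S^1}$ to $\unit_t^{\Z_p}$.

\item[(E3)] \emph{Duality.} There is a pairing of degree $-2n$
\[
\langle\,,\rangle\colon\HF^*_G(-t)\times\HF^*_G(t)\to\Lambda_G,
\]
bilinear with respect to $u$ and compatible with $\rho$. For $s<t$, it satisfies $\langle\kappa a,b\rangle=\langle a,\kappa b\rangle$, where $a\in\HF^*_G(-t)$ and $b\in\HF^*_G(s)$. For small slopes, it is the Poincar\'e pairing extended over $\Lambda_G$.
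\end{itemize}

The map in (E2) is obtained by regarding an $S^1$-invariant family as a $\Z_p$-invariant one. Property (E3) comes from reversing loops and Floer trajectories. For $\bar H(\tau,x)=-H(-\tau,x)$, this identifies $\CF^*(\bar H)$ with the dual of $\CF^{2n-*}(H)$, together with the circle actions. (The reversal also inverts the rotation. This only changes the sign of $u$, and we absorb the sign into the identification.) In particular, the pairing is defined on the level of complexes. It is perfect for $G=\{1\}$, and the pairing for $G=S^1$ reduces to that one when $u=0$.

\begin{Lemma}\label{lemma:torsion}
Let $R=\F$ be a field, and let $b\in\HF^*_{S^1}(t;\F)$ be a homogeneous class such that $\langle a,b\rangle=0$ for all $a$. Then $u^jb=0$ for some $j$.
\end{Lemma}

\begin{proof}
The pairing gives rise to a chain map
\[
\CF^*_{S^1}(\bar H)\to\operatorname{Hom}_{\F[u]}\big(\CF^*_{S^1}(H),\F[u]\big)
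\]
between finitely generated free graded $\F[u]$-complexes. This map is a quasi-isomorphism modulo $u$. Hence, multiplication by $u$ is bijective on the cohomology of its cone. That cohomology is bounded from below, and therefore it vanishes. Thus the map is a quasi-isomorphism.

By the universal coefficient theorem over $\F[u]$, every $\F[u]$-linear functional on $\HF^*_{S^1}(t;\F)$ now has the form $\langle a,\cdot\rangle$. An element of a finitely generated $\F[u]$-module annihilated by all functionals is torsion. A homogeneous torsion element is killed by a power of $u$.
\end{proof}

\subsubsection{Capacities}

\begin{Definition}\label{def:ck}
The $k$th \emph{equivariant capacity} $c_k(W;R)$ is the infimum of the admissible $t>0$ such that
\begin{equation}\label{eq:divisible}
u^j\unit^{S^1}_t\in u^{j+k}\,\HF^*_{S^1}(t;R)\quad\text{for some }j\geq0.
\end{equation}
\end{Definition}

Let us check that this is the definition from \cite{GH}, with $\Q$ replaced by $R$. Write $C=\CF^*(H;R)$. The equivariant symplectic homology of $W$ below action $t$ is the homology of $C[u,u^{-1}]/uC[u]$. In this description, the class $[W]\otimes[\C P^{k-1}]$ is $u^{1-k}\unit$. By the exact triangle for positive symplectic homology, the $k$th capacity of \cite{GH} is the infimum of the $t$ for which this class vanishes. Vanishing means that
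\[
u^{1-k}\unit=dy+uf\quad\text{for some }y\in C[u,u^{-1}]\text{ and }f\in C[u].
\]
Here $f$ is automatically a cocycle. Multiplying by a high power of $u$, we obtain \eqref{eq:divisible}, and the converse is clear.

Condition \eqref{eq:divisible} persists as $t$ increases, and it is preserved by a change of coefficients. Hence,
\begin{equation}\label{eq:Z}
c_k(W;\Z)\geq c_k(W;R)\quad\text{for every }R.
\end{equation}
The capacities of star-shaped domains in $\R^{2n}$ are monotone under inclusion for every $R$. Indeed, the continuation map from the larger domain to the smaller one is $R[u]$-linear and preserves the unit.

\subsection{Equivariant pair-of-pants product}
In this section $R=\F_p$. Let $H^{\#p}(\tau,x)=pH(p\tau,x)$, so that the 1-periodic orbits of $H^{\#p}$ are the $p$-periodic orbits of $H$. Assume that $H$ has slope $t$, where $pt$ is admissible, and that $H^{\#p}$ is non-degenerate. The group $\Z_p$ acts on $\CF^*(H)^{\otimes p}$ by cyclic permutations.

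\begin{Proposition}[\cite{Se} for $p=2$; \cite{SZ}]\label{prop:pants}
There is a degree-preserving chain map from the group cochain complex to the equivariant Floer complex,
\[
\wp\colon C^*\big(\Z_p;\CF^*(H)^{\otimes p}\big)\to\CF^*_{\Z_p}\big(H^{\#p}\big),
\]
with the following properties.
\begin{itemize}
\item[(P1)] On the level of cohomology, $\wp$ commutes with continuation maps.
\item[(P2)] For every 1-periodic orbit $x$ of $H$,
\[
\wp\big(x^{\otimes p}\big)=\lambda_x\, x^p+\ldots .
\]
Here $\lambda_x\in\Lambda_{\Z_p}$ is non-zero and has degree $p|x|-|x^p|$, and the dots denote terms of action strictly greater than that of $x^p$.
\end{itemize}
\end{Proposition}

Property (P2) is \cite[Prop.\ 6.7]{Se} when $p=2$. In \cite{SZ} it appears as the invertibility of the local product after $u$ is inverted. For continuation maps that increase the slope, see also \cite{Wi}.

We use the product for slopes of both signs. The sign plays no role in the construction. The pair of pants is a $p$-fold branched cover of the cylinder, and the Hamiltonian term is pulled back from the cylinder. Thus the corresponding 1-form is closed, and the maximum principle holds for either sign.

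Likewise, one can attach a monotone continuation cylinder to the output, or attach $p$ copies of it to the inputs. In either case the result is $\Z_p$-invariant Hamiltonian data on the pair of pants satisfying the maximum principle. The two sets of data are connected by a homotopy of such data, and this is the reason for (P1).

Let $a$ be a Floer cocycle of even degree. Then $a^{\otimes p}$ is a cocycle in the group cochain complex, and its class depends only on the class of $a$, as in the construction of Steenrod operations. We thus obtain the \emph{power map}
\[
P\colon\HF^{2i}(t)\to\HF^{2ip}_{\Z_p}(pt),\qquad P\big([a]\big)=\big[\wp(a^{\otimes p})\big].
\]
This map need not be additive. We only use the identities
\begin{equation}\label{eq:P}
P(0)=0\quad\text{and}\quad P\circ\kappa=\kappa\circ P,
\end{equation}
and the following two values of $P$.

\begin{Lemma}\label{lemma:small}
For small $\eps>0$, there are non-zero $\alpha,\beta\in\F_p$ such that
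\[
P(\unit_\eps)=\alpha\,\unit^{\Z_p}_{p\eps}\quad\text{and}\quad P(\varpi)=\beta\, u^{n(p-1)}\varpi .
\]
\end{Lemma}

\begin{proof}
Let $H$ be an autonomous Morse function of slope $\pm\eps$ which is $C^2$-small on $W$ and has no critical points outside $W$. Then all 1-periodic orbits of $H$ and of $H^{\#p}=pH$ are constant, and they are graded by the Morse index. For a constant family of regular autonomous Floer data, the equivariant complex of $pH$ is the Morse complex tensored with $\Lambda_{\Z_p}$.

For the slope $\eps$, choose $H$ with a unique local minimum $y$. Then $y$ represents the unit, and it is the only generator of the equivariant complex in degree zero. The first identity follows from (P2).

For the slope $-\eps$, choose $H$ with a unique local maximum $x$. This point is the global maximum, and it represents $\varpi$. No generator has greater action, and so (P2) reads $\wp(x^{\otimes p})=\lambda_x x$. Here $\lambda_x$ is a non-zero element of degree $2np-2n$. Hence, it is a non-zero multiple of $u^{n(p-1)}$.
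\end{proof}

\section{The unit under iteration}

\subsection{Main technical result}
Theorem \ref{thm:main} rests on the following dichotomy, which compares the ordinary unit at slope $t$ with the equivariant unit at slope $pt$. The equivariant unit is either torsion, or it is divisible by at most $n(p-1)$ powers of $u$ modulo torsion.

\begin{Theorem}\label{thm:unit}
Let $R=\F_p$, and let $t>0$ be such that $pt$ is admissible.
\begin{itemize}
\item[(i)] If $\unit_t=0$, then $u^j\unit^{S^1}_{pt}=0$ for some $j$.
\item[(ii)] If $\unit_t\neq0$, then for all $j\geq 0$ and $k>n(p-1)$,
\[
u^j\unit^{S^1}_{pt}\notin u^{j+k}\,\HF^*_{S^1}(pt;\F_p).
\]
\end{itemize}
\end{Theorem}

We prove this theorem in Section \ref{sec:proof}, after deriving its consequences.

\subsection{Implications and the proof of Theorem \ref{thm:main}}
We begin with the ball, which accounts for all sharpness statements.

\begin{Example}\label{ex:ball}
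Let $B=\{\pi|z|^2\leq1\}\subset\C^n$, and let $t>0$ be a non-integer. The only 1-periodic orbit of $H=t\pi|z|^2$ is the origin, and its degree is $-2n\lfloor t\rfloor$. Hence, $\HF^0(t;R)=0$ for $t>1$, and $c(B;R)=\sys(B)=1$.

Furthermore, $\HF^*_{S^1}(t;R)$ is a free $R[u]$-module on one generator $f$ of degree $-2n\lfloor t\rfloor$. The unit has degree zero, and therefore it is a multiple of $u^{n\lfloor t\rfloor}f$. It follows that
\[
c_k(B;R)\leq\lceil k/n\rceil\quad\text{for every }R.
\]
This is an equality for $R=\Q$ by \cite{GH}, and hence also for $R=\Z$ by \eqref{eq:Z}.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $c=c(W;\F_p)$. The numbers $t>0$ for which $pt$ is admissible are dense in $(0,\infty)$, and we consider only such $t$.

If $t>c$, then $\unit_t=0$. By Theorem \ref{thm:unit}(i), condition \eqref{eq:divisible} holds at slope $pt$ for every $k$. Thus $c_k(W;\F_p)\leq pt$. Letting $t$ decrease to $c$, we obtain $c_k(W;\F_p)\leq pc$. When $c=\infty$, this inequality is vacuous.

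If $t<c$, then $\unit_t\neq0$. Let $k>n(p-1)$. By Theorem \ref{thm:unit}(ii), condition \eqref{eq:divisible} fails at slope $pt$, and hence at all smaller slopes. Thus $c_k(W;\F_p)\geq pt$. Letting $t$ increase to $c$, finite or not, we obtain $c_k(W;\F_p)\geq pc$.

Finally, by Example \ref{ex:ball},
\[
c_{n(p-1)}(B;\F_p)\leq p-1<p\,c(B;\F_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanishing}]
By Theorem \ref{thm:main}, each of (b) and (c) is equivalent to $c(W;\F_p)<\infty$. This is in turn equivalent to (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:systolic}]
The condition $p\leq\lceil k/n\rceil$ is equivalent to $k>n(p-1)$. Hence, by \eqref{eq:Z}, Theorem \ref{thm:main} and \eqref{eq:c-sys},
\begin{equation}\label{eq:chain}
c_k(W;\Z)\geq c_k(W;\F_p)=p\,c(W;\F_p)\geq p\,\sys(W).
\end{equation}
This proves \eqref{eq:systolic}. When $p=\lceil k/n\rceil$, all terms in \eqref{eq:chain} are equal for the ball by Example \ref{ex:ball}.

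To prove \eqref{eq:asymptotic}, fix an admissible $t$ with $0<t<c(W;\Q)$. Then $\unit_t$ has infinite order in the finitely generated group $\HF^0(t;\Z)$. It is therefore divisible by only finitely many primes. The natural map
\[
\HF^0(t;\Z)\otimes\F_p\to\HF^0(t;\F_p)
\]
is injective, and so $c(W;\F_p)\geq t$ for all large $p$.

Let $p_k$ be the largest prime not exceeding $\lceil k/n\rceil$. By the prime number theorem, $p_k/k\to1/n$. By \eqref{eq:chain}, we have $c_k(W;\Z)\geq p_kt$ for all large $k$. Hence,
\[
\liminf_{k\to\infty} c_k(W;\Z)/k\geq t/n.
\]
It remains to let $t$ increase to $c(W;\Q)$ and to use \eqref{eq:c-sys}. The equalities for the ball again follow from Example \ref{ex:ball}.
\end{proof}

\section{Proof of Theorem \ref{thm:unit} and further remarks}

\subsection{Proof of Theorem \ref{thm:unit}}\label{sec:proof}
All coefficients are in $\F_p$. Fix $\eps\in(0,t)$ so small that Lemma \ref{lemma:small} applies.

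\medskip\noindent\emph{Part (i): The power of the unit.}
Assume that $\unit_t=0$. By Lemma \ref{lemma:small} and \eqref{eq:P},
\[
\alpha\,\unit^{\Z_p}_{pt}=\kappa P(\unit_\eps)=P(\kappa\unit_\eps)=P(\unit_t)=0.
\]
Thus $\unit^{\Z_p}_{pt}=0$. For every $a\in\HF^*_{S^1}(-pt)$, properties (E2) and (E3) show that the image of $\big\langle a,\unit^{S^1}_{pt}\big\rangle$ in $\Lambda_{\Z_p}$ is
\[
\big\langle\rho a,\unit^{\Z_p}_{pt}\big\rangle=0.
\]
The map $\F_p[u]\to\Lambda_{\Z_p}$ is injective. Hence, $\big\langle a,\unit^{S^1}_{pt}\big\rangle=0$ for all $a$. By Lemma \ref{lemma:torsion}, the class $\unit^{S^1}_{pt}$ is killed by a power of $u$.

\medskip\noindent\emph{Part (ii): The power of the point class.}
Assume that $\unit_t\neq0$. The non-equivariant pairing is perfect, so there exists $g\in\HF^{2n}(-t)$ with $\langle g,\unit_t\rangle=1$. Its image $\kappa g\in\HF^{2n}(-\eps)$ satisfies
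\[
\langle\kappa g,\unit_\eps\rangle=\langle g,\unit_t\rangle=1.
\]
Since $W$ is connected, $\HF^{2n}(-\eps)=\Ho^{2n}(W,\partial W)$ is spanned by $\varpi$. Therefore, $\kappa g=\varpi$.

Consider the class $P(g)\in\HF^{2np}_{\Z_p}(-pt)$. By \eqref{eq:P} and Lemma \ref{lemma:small}, its image at slope $-p\eps$ is
\[
\kappa P(g)=P(\varpi)=\beta\,u^{n(p-1)}\varpi.
\]
Using (E3), we conclude that
\begin{equation}\label{eq:euler}
\big\langle P(g),\unit^{\Z_p}_{pt}\big\rangle
=\big\langle\kappa P(g),\unit^{\Z_p}_{p\eps}\big\rangle
=\beta\,u^{n(p-1)}.
\end{equation}

Now suppose that $u^j\unit^{S^1}_{pt}=u^{j+k}f$ for some $f\in\HF^*_{S^1}(pt)$. Apply $\rho$ to this identity and pair the result with $P(g)$. By \eqref{eq:euler},
\[
\beta\,u^{j+n(p-1)}=u^{j+k}\,\big\langle P(g),\rho f\big\rangle\quad\text{in }\Lambda_{\Z_p}.
\]
The left-hand side is non-zero and has degree $2j+2n(p-1)$. Since $\Lambda_{\Z_p}$ is non-negatively graded, the right-hand side has no components of degree below $2j+2k$. Hence, $k\leq n(p-1)$. This completes the proof of the theorem. \qed

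\subsection{Examples and remarks}
Our first example gives negative answers to the second half of (Q2) and to (Q3).

\begin{Example}[Short orbits are not detected]\label{ex:short}
Fix irrational numbers $b'>b>p+1$. Consider the moment map $(x_1,x_2)=(\pi|z_1|^2,\pi|z_2|^2)$ on $\C^2$ and the ellipsoids
\[
E=\{x_1+x_2/b\leq1\}\subset E'=\{x_1+x_2/b'\leq1\}.
\]
By \cite{GH} and \cite[Sect.\ 1.2.1]{CGG:SH}, both ellipsoids have $c_k(\,\cdot\,;\Q)=k$ for $k\leq p+1$, and $c_k(\,\cdot\,;\F_p)=\min\{k,p\}$ for all $k$. By monotonicity, the same holds for every star-shaped domain $W$ with $E\subset W\subset E'$.

The diagonal $x_1=x_2$ crosses the hypotenuses of the two moment triangles at distinct points. Thus, for small $\delta>0$, a segment of the line $x_1-x_2=\delta$ lies strictly between the hypotenuses. This segment is transverse to the radial direction. Extend it to a smooth radial graph which lies between the hypotenuses and agrees with the inner one near the coordinate axes. Let $W$ be the toric domain bounded by the preimage of this graph.

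Then $W$ is smooth and star-shaped, and $E\subset W\subset E'$. The tori over the segment are foliated by closed Reeb orbits in the class $\pm(1,-1)$, and these orbits have period $\delta$. Hence, $\partial W$ carries a $p$-iterated orbit of action $p\delta$, which can be made arbitrarily small. Nevertheless, $\sup_k c_k(W;\F_p)=p$, and the two sequences of capacities agree for $k\leq p$ and first differ at $k=p+1$.
\end{Example}

\begin{Example}[Dependence on $p$]\label{ex:primes}
For general Liouville domains, $c_k(W;\F_p)$ is not monotone in $p$. Lazarev and Sylvan, \cite{LS}, constructed for $n\geq5$ Weinstein subdomains of $T^*S^n$ whose symplectic cohomology over $\F_p$ vanishes exactly when $p$ lies in a prescribed finite set of primes. Take this set to be $\{3\}$. By Theorem \ref{thm:main}, for $k>4n$ the capacity $c_k(W;\F_p)$ is infinite for $p=2$, finite for $p=3$, and infinite again for $p=5$.
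\end{Example}

\begin{Remark}[Rational capacities]\label{rmk:rational}
Torsion is the only obstruction to the rational version of \eqref{eq:systolic}. Let $k>n(p-1)$, and assume that
\[
c_k(W;\Q)<t<p\,c(W;\F_p)
\]
for some admissible $t$. Then the class $[W]\otimes[\C P^{k-1}]$ has finite order in the integral equivariant symplectic homology below action $t$. By Theorem \ref{thm:main}, its reduction modulo $p$ is non-zero. Hence, its order is divisible by $p$.

Thus $c_k(W;\Q)\geq p\,c(W;\F_p)$ whenever this homology has no $p$-torsion in the degree of that class for admissible $t<p\,c(W;\F_p)$. We do not know whether $c_k(W;\Q)\geq\lceil k/n\rceil\sys(W)$ holds for all convex domains.
\end{Remark}

\end{document}
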